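\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Pic}{\mathrm{Pic}}
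\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\chs}{\chi_{\mathrm{st}}}
\newcommand{\pD}{{}^{\mathrm{p}}\!D}
\newcommand{\pH}{{}^{\mathrm{p}}\!H}

\begin{document}
\title[Unit Roots and Irregular Varieties]{Unit Roots and Classification of Irregular Varieties in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of the theorem of Beauville and Hacon--Pardini on products of genus $2$ curves in every dimension and every positive characteristic. Let $X$ be a smooth projective $n$-fold whose Albanese image has dimension $n$ and is not fibered by tori. If $h^0(X,\omega_X\otimes P)\le 1$ for some $P\in\Pic^0(X)$, then the Albanese variety has dimension at most $2n$, and equality forces $X$ to be purely inseparable over a product of curves of genus $2$. No liftability, ordinarity or separability is assumed, and supersingular factors are allowed.
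\end{abstract}
\maketitle

\section{Introduction}
Among complex surfaces of general type, those with Euler characteristic $1$ and large irregularity are the best understood. By Debarre \cite{Deb} and Beauville \cite{Bea} their irregularity is at most $4$, and the value $4$ occurs only for products of two curves of genus $2$. In higher dimension the corresponding theory rests on generic vanishing. Green and Lazarsfeld \cite{GL} proved that $\chi(\omega_X)\ge 0$ if $X$ has maximal Albanese dimension. Ein and Lazarsfeld \cite{EL} proved that $\chi(\omega_X)\ge 1$ if moreover the Albanese image is not fibered by tori. Hacon and Pardini then extended the result on surfaces as follows.

\begin{theorem}\cite{HP}\label{HP}
Let $X$ be a smooth complex projective $n$-fold of maximal Albanese dimension with $\chi(\omega_X)=1$. Then $q(X)\le 2n$, with equality if and only if $X$ is birational to a product of curves of genus $2$.
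\end{theorem}

In positive characteristic generic vanishing is false \cite{HK}, even for surfaces \cite{Fil}. Wang \cite{Wang} proved it for surfaces that lift to $W_2(k)$. He deduced Beauville's characterization for such surfaces when $p\ge 11$, the Albanese morphism is generically finite and separable, and the Picard variety has no supersingular factor. In another direction, Hacon and Patakfalvi \cite{HPa} showed that generic vanishing survives after discarding the part of cohomology on which Frobenius is nilpotent. Analogues of the results of Green--Lazarsfeld and Ein--Lazarsfeld were obtained in this way by Baudin \cite{Bau2} for weakly ordinary varieties; see also \cite[\S4]{Wat}, where supersingular factors are excluded. We are not aware of any earlier version of Theorem \ref{HP} in positive characteristic and dimension at least $3$.

In this paper we prove such a version in general. Let $X$ be a smooth projective variety of dimension $n\ge1$ over an algebraically closed field of characteristic $p>0$, and let $a:X\to A$ be its Albanese morphism. The rank of the iterated Frobenius
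$$F^{e*}:H^i(X,a^*P)\to H^i(X,a^*P^{p^e})$$
for general $P\in\hat A$ is a non-increasing function of $e$. We denote its eventual value by $r_i(X)$, and define the \emph{stable Euler characteristic}
$$\chs(X)=\sum_i(-1)^{n-i}r_i(X).$$
This is a variant of the semistable Euler characteristic of \cite{Bau2}, taken at a general point of $\hat A$. If the ranks were replaced by the dimensions we would get $\chi(\omega_X)$. The first result says that $\chs$ behaves as $\chi(\omega_X)$ does over $\mathbb{C}$.

\begin{thmx}[Theorem \ref{main1}]\label{A}
If $X$ has maximal Albanese dimension, then $0\le\chs(X)\le h^0(X,\omega_X\otimes P)$ for every $P\in\Pic^0(X)$. If moreover $a(X)$ is not fibered by tori, then $\chs(X)\ge1$.
\end{thmx}

We call a surjective morphism of varieties \emph{purely inseparable} if the extension of function fields is finite and purely inseparable; degree $1$ is allowed. Our main result is the following.

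\begin{thmx}[Theorem \ref{main2}]\label{B}
If $X$ has maximal Albanese dimension and $\chs(X)\ge1$, then
$$\dim A\le n\,(\chs(X)+1).$$
Equality holds if and only if $X$ is a curve or there is a purely inseparable morphism $X\to C_1\times\dots\times C_n$, where the $C_i$ are smooth curves of genus $2$. In the second case $\chs(X)=1$.
\end{thmx}

For $\chs(X)=1$ this is the analogue of Theorem \ref{HP}. For $n=1$ it recovers Raynaud's theorem \cite{Ray} that Frobenius is bijective on $H^1(X,P)$ for general $P$. Theorems \ref{A} and \ref{B} together give a statement in which Frobenius does not appear.

\begin{thmx}[Corollary \ref{main3}]\label{C}
Assume that $a(X)$ has dimension $n$ and is not fibered by tori, and that $h^0(X,\omega_X\otimes P)\le1$ for some $P\in\Pic^0(X)$. Then $\dim A\le 2n$. If $\dim A=2n$, then $X$ has a purely inseparable morphism onto a product of curves of genus $2$.
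\end{thmx}

As an application we remove the hypotheses on supersingular factors and on separability from the classification theorem of \cite{Wang}.

\begin{thmx}[Theorem \ref{surf}]\label{D}
Let $X$ be a minimal surface of general type and of maximal Albanese dimension in characteristic $p\ge5$ which lifts to $W_2(k)$. If $\chi(\cO_X)=1$ and $\dim A\ge4$, then $X$ is a product of two curves of genus $2$.
\end{thmx}

We do not decide whether in Theorem \ref{C} the variety $X$ is always birational to a product. Also, for $n\ge2$ and $\chs(X)\ge2$ the inequality of Theorem \ref{B} is strict, and we do not determine the best bound; over $\mathbb{C}$ see \cite{Bea} and \cite{PP}.

The proof of Theorem \ref{HP} depends on the linearity of the cohomology support loci, which is not available here, so our method is different. Over $\overline{\F}_p$ the number $\chs(X)$ counts the Frobenius eigenvalues that are $p$-adic units on the cohomology of a general rank one local system. In Section \ref{s3} we show that such unit roots exist for a large class of perverse sheaves with nonzero Euler characteristic. The proof combines the $\ell$-adic results of \cite{Wei} and \cite{FFK} with the mod $p$ results of \cite{HPa} and \cite{PR}. The latter are applied only to simple abelian varieties, and this is why supersingular factors do no harm. In Section \ref{s4} we use the convolution product, as in the work of Kr\"amer and Weissauer \cite{KW}. If there are $u$ unit roots, then the $(u+1)$-st exterior convolution power has none. It must therefore be degenerate, and this forces the sum of $u+1$ copies of $a(X)$ to fill $A$. The theorems above are deduced in Section \ref{s5}.

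\section{Notation and preliminaries}
Until the end of Section \ref{s4} the base field is $k=\overline{\F}_p$. Varieties are irreducible. All varieties, morphisms and sheaves come from a finite field $\F_q$, which we enlarge whenever necessary. We fix a prime $\ell\neq p$ and embeddings of $\overline\Q$ in $\Ql$ and $\Qp$, and we identify the residue field of $\Qp$ with $k$.

Let $A$ be an abelian variety and $Z\subseteq A$ a closed subvariety. We say that $Z$ \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety. It is \emph{fibered by tori} if it is invariant under a nonzero abelian subvariety. We write $Z^{+m}$ for the image of the sum map $Z^m\to A$. A \emph{quotient} $\pi:A\to B$ always means $B=A/K$ for an abelian subvariety $K$, and we identify the fibers of $\pi$ with $K$ by translation. We write $\Gal(Z)$ for the absolute Galois group of the function field of $Z$. If $V$ is a representation of $\Gal(Z)$ with finite image, $\IC(V)$ is the corresponding perverse sheaf on $A$.

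\subsection{Characters}
By a \emph{character} of $A$ we mean a character $\xi:\pi_1(A)\to\overline\Q^\times$ of finite order. It defines a rank one sheaf $L_\xi$. Its reduction modulo $p$ defines a rank one sheaf $\bar L_\xi$ and a torsion line bundle $P_\xi\in\hat A$. By the Lang isogeny, the characters of the finite groups $A(\F_{q^\nu})$ are characters of $A$. A property holds for \emph{almost all} $\xi$ if, for suitable $q$, the proportion of characters of $A(\F_{q^\nu})$ that have it tends to $1$ as $\nu\to\infty$. If a property holds for almost all characters of an abelian subvariety $K$, then it holds for $\xi|_K$ for almost all $\xi$.

We say that $\xi$ \emph{stays in} an open set $\Omega\subseteq\hat A$ if $P_\xi^{p^i}\in\Omega$ for all $i\ge0$.

\begin{lemma}\label{orbit}
If $\Omega\subseteq\hat A$ is open and dense, then almost all characters stay in $\Omega$.
\end{lemma}
\begin{proof}
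Let $g=\dim A$. We may assume that the complement of $\Omega$ is a divisor $\Delta$ defined over $\F_q$. Let $\Phi$ denote $q$-Frobenius endomorphisms, and let $\Psi$ be the endomorphism of $\hat A$ dual to $\Phi_A$. Then $\Phi\Psi=q$, so $\Psi^*L\equiv qL$ for a very ample $L$ defined over $\F_q$.

If $\xi$ is a character of $A(\F_{q^\nu})$, then $P_\xi$ is fixed by $\Psi^\nu$. Thus $P_\xi^{q^\nu}=\Phi^\nu(P_\xi)$, and it is enough to test the exponents $p^i<q^\nu$. The fixed points of $\Psi^\nu$ form a finite set cut out by sections of $L\otimes\Psi^{\nu*}L$. By B\'ezout's theorem $O(q^{\nu(g-1)})$ of them lie on $\Delta$. The size of the fibers of $\xi\mapsto P_\xi^{p^i}$ is the $p$-part of $\#A(\F_{q^\nu})=\prod_j(1-\alpha_j^\nu)$. This is $O(\nu^{2g})$, since no $\alpha_j$ is a root of unity. So only $O(\nu^{2g+1}q^{\nu(g-1)})$ characters fail to stay in $\Omega$.
\end{proof}

\subsection{Perverse sheaves on abelian varieties}
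A \emph{constituent of degree $j$} of a complex $M$ of $\Ql$-sheaves is a simple subquotient of $\pH^j(M)$. We take $q$ so large that the constituents are geometrically simple. By \cite{BBD}, a pure complex is geometrically the direct sum of its shifted constituents. Let $e(M)$ be the Euler characteristic of $H^*(A,M)$; it does not change under twisting by $L_\xi$. A perverse sheaf $\cP$ is \emph{negligible} if $e(\cP)=0$.

\begin{theorem}\label{known}
Let $\cP$ be a simple perverse sheaf on $A$.
\begin{enumerate}
\item[(a)] \cite[Theorem 2.1]{FFK} For almost all $\xi$ we have $H^i(A,\cP\otimes L_\xi)=0$ for all $i\ne0$.
\item[(b)] \cite{Wei} $\cP$ is negligible if and only if $\cP\cong L_\psi\otimes\pi^*\cP'[\dim K]$ for a quotient $\pi:A\to A/K$ with $K\ne0$, a character $\psi$ and a simple perverse sheaf $\cP'$. In that case the support of $\cP$ is fibered by tori.
\item[(c)] \cite[4.2.4--4.2.6]{BBD} If $\cP$ is not negligible and $\pi:A\to A/K$ is a quotient with $K\neq0$, then $R\pi_*\cP\in\pD^{<\dim K}$.
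\end{enumerate}
\end{theorem}

In (b) one may take $\psi$ of finite order. Indeed its restriction to $\pi_1(K)$ is fixed by a power $\Phi^\nu$ of Frobenius, and $\Phi^\nu-1$ is an isogeny. We denote convolution by $*$. The next two lemmas are standard consequences of (a), cf.\ \cite{KW}.

\begin{lemma}\label{exact}
Let $\pi:A\to B$ be a quotient. If $M\in\pD^{\le0}$, then $R\pi_*(M\otimes L_\xi)\in\pD^{\le0}$ for almost all $\xi$. The same holds for $\pD^{\ge0}$.
\end{lemma}
\begin{proof}
Stratify $B$ so that over each stratum $\Sigma$ the restriction of $M$ is universally locally acyclic. Then $R^i\pi_*(M\otimes L_\xi)$ is lisse on $\Sigma$ for every $\xi$. For general $y\in\Sigma$ we have $M|_{\pi^{-1}(y)}\in\pD^{\le-\dim\Sigma}$. Now apply Theorem \ref{known}(a) to one such fiber for each stratum. The second assertion follows by duality.
\end{proof}

\begin{lemma}\label{kneser}
{\rm(a)} In a convolution of pure perverse sheaves, all constituents of nonzero degree are negligible.

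{\rm(b)} Let $Y'\to A$ be a finite morphism from a normal variety, with image $Y$, and suppose that $\dim Y^{+m}<m\dim Y$. Let $V$ be the permutation representation of $\Gal(Y^{+m})$ on the components of the geometric generic fiber of $Y'^m\to Y^{+m}$. Then all constituents of $\IC(V)$ are negligible. In particular $Y^{+m}$ is fibered by tori.
\end{lemma}
\begin{proof}
By the K\"unneth formula, almost all twists of the convolution have cohomology only in degree $0$. A constituent $\cQ$ of degree $j$ contributes $e(\cQ)$ dimensions in degree $j$. This gives (a). For (b), let $\cP$ be the direct image of the intersection complex of $Y'$. The constituents of $\IC(V)$ occur in $\cP^{*m}$ in degree $\dim Y^{+m}-m\dim Y\neq0$.
\end{proof}

\begin{lemma}\label{persist}
Let $\cP$ be a pure simple perverse sheaf on $A$ which is not negligible. Let $\pi:A\to B=A/K$ be a quotient and let $Y$ be the image of the support of $\cP$.
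\begin{enumerate}
\item[(a)] For general $y\in Y$ the complex $\cP|_{\pi^{-1}(y)}[-\dim Y]$ is perverse and has no negligible constituent.
\item[(b)] If $B$ is simple, then for almost all $\xi$ the complex $R\pi_*(\cP\otimes L_\xi)$ is perverse and has no negligible constituent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $U\subseteq Y$ be a smooth dense open set over which $\cP$ is universally locally acyclic. The shifted restrictions $\cP_y$ to the fibers over $U$ are pure and perverse. Suppose that $e(\cP_y)=0$. Then for almost all $\xi$ the perverse sheaf $R\pi_*(\cP\otimes L_\xi)$ vanishes on $U$. Hence it equals $R\pi_*(i_*i^*\cP\otimes L_\xi)$, where $i$ is the inclusion of $\pi^{-1}(Y\setminus U)$. Since $\cP$ is simple we have $i_*i^*\cP\in\pD^{\le-1}$. Lemma \ref{exact} now gives $R\pi_*(\cP\otimes L_\xi)=0$, contradicting $e(\cP)\neq0$. So $e(\cP_y)\ne0$.

By Clifford theory, the restriction of $\cP$ to the geometric generic fiber is a direct sum of simple objects which are Galois conjugate. They therefore have the same Euler characteristic, and it is nonzero. This decomposition spreads out over a generically finite cover of $Y$. On a general closed fiber the summands are semisimple by purity. Their Euler characteristics and the dimensions of their endomorphism algebras are the generic ones, by constructibility. So they are simple and not negligible.

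(b) Let $g=\dim B$. Let $\cQ_j$ be the constituents of $\cP*\cP$ and $d_j$ their degrees. If $d_j>0$, then by Lemma \ref{kneser}(a) the sheaf $\cQ_j$ is the twist by a character $\psi_j$ of a pullback from some $A/K_j$ with $K_j\ne0$. For almost all $\xi$ the following hold:
\begin{enumerate}
\item[(1)] $R\pi_*(\cP\otimes L_\xi)$ and all $R\pi_*(\cQ_j\otimes L_\xi)$ are perverse.
\item[(2)] If $K\cap K_j$ is infinite, then $\xi\psi_j$ is nontrivial on its identity component.
\item[(3)] If $K\cap K_j$ is finite, then $H^g(K\times K_j,\varphi_j^*\cP\otimes(L_\xi\boxtimes L_{\psi_j}^{-1}))=0$, where $\varphi_j:K\times K_j\to A$ is the sum map.
\end{enumerate}
To see (3), note that $\varphi_j$ is an isogeny, because $B$ is simple. The constituents of $\varphi_j^*\cP$ are translates of each other, so none is negligible. Apply Theorem \ref{known}(c) to the projection onto $K$, and then Theorem \ref{known}(a) on $K$.

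Suppose that for such a $\xi$ the sheaf $R\pi_*(\cP\otimes L_\xi)$ has a negligible constituent. It has the form $L_\psi^{-1}[g]$. Putting $\xi'=\xi\cdot\pi^*\psi$ we get $H^g(A,\cP\otimes L_{\xi'})\ne0$. By the K\"unneth formula $H^{2g-d_j}(A,\cQ_j\otimes L_{\xi'})\ne0$ for some $j$, and $d_j\ge g$ by (1). Hence $\xi'\psi_j$ is trivial on $K_j$. Since $\xi'=\xi$ on $K$, condition (2) shows that $K\cap K_j$ is finite. But pullback by $\varphi_j$ is injective on cohomology, and this contradicts (3).
\end{proof}

\subsection{Unit roots}
We need a class of complexes which have both an $\ell$-adic and a $p$-adic realization.

\begin{definition}
A \emph{datum} on $A$ is a quadruple $D=(T,G,\sigma,f)$. Here $T$ is a smooth projective variety of dimension $d$ with an action of a finite group $G$, $\sigma$ is a representation of $G$ over $\overline\Q$, and $f:T\to A$ is a $G$-invariant morphism. We put
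$$S_D=f(T),\qquad M_D=(\sigma\otimes Rf_*\Ql)^G[d].$$
\end{definition}

The complex $M_D$ is pure. Its twists by characters and its direct images under quotients are again of this form. So is the exterior convolution power $\Lambda^mM_D$, which corresponds to the variety $T^m$, the group $G\wr\mathfrak S_m$ and the representation $\sigma^{\otimes m}\otimes\mathrm{sgn}^{d+1}$. By the K\"unneth formula
\begin{equation}\label{wedge}
H^*(A,\Lambda^mM_D\otimes L_\xi)=\Lambda^mH^*(A,M_D\otimes L_\xi),
\end{equation}
where the exterior power is taken in the graded sense.

A complex is \emph{integral} if all Frobenius eigenvalues on its stalks are algebraic integers. We call $M$ \emph{divisible} if the Tate twist $M(1)$ is integral. Both properties are preserved by direct images (\cite[XXI, 5.2.2]{SGA7}, \cite{Zhe}). An eigenvalue which is a $p$-adic unit is called a \emph{unit root}. For an integral complex $M$ on $A$ we put
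\begin{align*}
\rho_M(y)&=\sum_i(-1)^i\,\#\{\text{unit roots on }\cH^i(M)_y\},\\
u(M,\xi)&=\sum_i(-1)^i\,\#\{\text{unit roots on }H^i(A,M\otimes L_\xi)\}.
\end{align*}
We write $u(M)=c$ if $u(M,\xi)=c$ for almost all $\xi$. This number is additive, and multiplicative for $*$ and $\boxtimes$. A divisible complex has no unit roots on its stalks or on its twisted cohomology.

For pure integral complexes we write $M\approx M'$ if they have the same non-divisible constituents, with degrees and multiplicities. By the decomposition theorem, this relation is preserved by twists, proper direct images, convolutions and restriction to general fibers. Complexes related in this way have the same unit roots. The following is a sheaf version of an argument of Esnault \cite{Esn}.

\begin{lemma}\label{small}
Let $f:T\to S$ be a surjective morphism of projective varieties with $T$ smooth. Every constituent of $Rf_*\Ql$ whose support is not $S$ is divisible.
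\end{lemma}
\begin{proof}
Let $i:S'\to S$ be the inclusion of the support. The eigenvalues on the stalks of the constituent occur on the stalks of $i^!Rf_*\Ql$. Stratify $f^{-1}(S')$ by smooth subvarieties $\Sigma$, of codimension $c_\Sigma\ge1$ in $T$. By base change and purity, $i^!Rf_*\Ql$ is an iterated extension of the complexes $R(f|_\Sigma)_*\Ql(-c_\Sigma)[-2c_\Sigma]$, which are divisible.
\end{proof}

\begin{example}\label{finite}
If $f$ is generically finite onto $S_D$, then Lemma \ref{small} gives $M_D\approx\IC(V)$ for a representation $V$ of $\Gal(S_D)$ with finite image. Conversely, every representation with finite image of $\Gal(Z)$, for any $Z\subseteq A$, arises in this way, by de Jong's equivariant alterations \cite[Theorem 7.3]{dJ}. We write $u(V)=u(\IC(V))$, and $u(Z)$ when $V$ is the trivial representation.
\end{example}

We next describe the $p$-adic realization of a datum. Let $\gamma:T\to\bar T=T/G$ be the quotient map. Choose a $G$-stable lattice $\sigma_0$ in $\sigma$ over the ring of integers of a finite extension $E$ of $\Q_p$, with uniformizer $\varpi$. Put $\cG=(\gamma_*\sigma_0)^G$. This sheaf has no $p$-torsion, and $\cG/p^N$ is constructible. For $\bar T'$ finite over $\bar T$, the groups $H^i(\bar T',\cG)=\varprojlim H^i(\bar T',\cG/p^N)$ are finitely generated $\Z_p$-modules. We use two comparison results, which also apply to twists of $D$ and to its pullbacks by \'etale isogenies.
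\begin{enumerate}
\item[(C1)] The dimension over $E$ of $H^{i+d}(\bar T,\cG)\otimes\Q$ is the number of unit roots on $H^i(A,M_D)$. Indeed $H^*(T,\Q_p)$ is the slope $0$ part of crystalline cohomology \cite[II.5]{Ill}, and one applies \cite{KM} to the twists of $T$ by the elements of $G$.
\item[(C2)] The Euler characteristic of $\cG/\varpi$ on the fiber $\bar T_y$ is $(-1)^d\rho_{M_D}(y)$. This follows by comparing degrees in Deligne's formula for $L$-functions modulo $p$ \cite[Fonctions $L$ mod $\ell^n$ et mod $p$, 2.2]{SGA4}.
\end{enumerate}

\begin{lemma}\label{const}
Let $D$ be a datum on $A$, let $\pi:A\to B$ be a quotient and let $Y=\pi(S_D)$. There are an integer $c$ and a dense open set $\Omega\subseteq Y\times\hat A$ such that
$$\rho_{R\pi_*(M_D\otimes L_\xi)}(y)=c$$
whenever $\xi$ stays in the fiber $\Omega_y$.
\end{lemma}
\begin{proof}
Let $q_0$ be the cardinality of the residue field of $E$, and let $\bar T_y$ denote the fiber of $\bar T$ over $y\in Y$. By the Riemann--Hilbert correspondence of \cite{BP}, $\cG/\varpi$ is the sheaf of fixed points of a $q_0$-linear endomorphism $\phi$ of a coherent sheaf $\cM$. The dimension of $H^i(\bar T_y,\cG/\varpi\otimes\bar L_\xi)$ is the eventual rank of
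$$\phi^e:H^i(\bar T_y,\cM\otimes P)\to H^i(\bar T_y,\cM\otimes P^{q_0^e})$$
for $P=P_\xi$. For fixed $e$, the rank of $\phi^e$ is constant on a dense open subset of $Y\times\hat A$. This generic rank is non-increasing in $e$. Choose $e$ from which on it is constant for every $i$, say equal to $c_i$. Let $\Omega$ be a dense open set on which both $\phi^e$ and $\phi^{2e}$ have rank $c_i$ for every $i$.

If $\xi$ stays in $\Omega_y$, then along the orbit of $P_\xi$ each $\phi^e$ maps the image of the preceding one isomorphically onto its own image. So the eventual rank is $c_i$, and we conclude by (C2).
\end{proof}

Taking $B=A$ we see that $\rho_{M_D}$ has a generic value on $S_D$, which we denote by $\rho(D)$. Taking $B=0$ and using Lemma \ref{orbit}, we see that $u(M_D)$ is defined. It equals $u(M_D,\xi)$ for every $\xi$ that stays in a certain dense open set $\Omega\subseteq\hat A$.

If $\xi$ stays in $\Omega$ and $\pi:A\to B$ is a quotient, then $\xi\cdot\pi^*\psi$ stays in $\Omega$ for almost all characters $\psi$ of $B$. This follows from Lemma \ref{orbit}, because the orbit of $P_\xi$ is finite. Hence
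\begin{equation}\label{push}
u(R\pi_*(M_D\otimes L_\xi))=u(M_D)\quad\text{for almost all }\xi.
\end{equation}
Similarly $u$ is unchanged by direct image under an isogeny.

\begin{definition}
A datum $D$ is \emph{good} if every non-divisible constituent of $M_D$ has degree $0$ and is not negligible.
\end{definition}

If $D$ is good, then for almost all $\xi$ the unit roots on $H^*(A,M_D\otimes L_\xi)$ lie in degree $0$. In particular $u(M_D)\ge0$.

\begin{lemma}\label{fiber}
Let $D$ be a good datum with $\rho(D)\ne0$, let $\pi:A\to A/K$ be a quotient, and let $y$ be a general point of $Y=\pi(S_D)$. There are good data $D_i$ on $K$, at least one of which has $\rho(D_i)\neq0$, such that
$$M_D|_{\pi^{-1}(y)}[-\dim Y]\approx\bigoplus_iM_{D_i}.$$
\end{lemma}
\begin{proof}
Let $T_y$ be the reduced fiber of $T$ over $y$, of dimension $d'=d-\dim Y$. Intermediate extension commutes with restriction to general fibers. So $\Ql[d']$ on $T_y$ is the direct sum of the intersection complexes of the components of $T_y$. Choose one component $T_i$ in each $G$-orbit, with stabilizer $G_i$.

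By \cite[Theorem 7.3]{dJ} there is an alteration $\alpha_i:T_i'\to T_i$, with $T_i'$ smooth and projective, which is equivariant for a surjection of finite groups $G_i'\to G_i$. Moreover, if $H_i$ is the kernel, then $T_i'/H_i\to T_i$ is purely inseparable. By Lemma \ref{small} we have $(R\alpha_{i*}\Ql[d'])^{H_i}\approx\IC_{T_i}$. Hence the data $D_i=(T_i',G_i',\sigma,f\alpha_i)$ satisfy the displayed relation.

They are good by Lemma \ref{persist}(a). The $S_{D_i}$ are components of $S_D\cap\pi^{-1}(y)$. Evaluating $\rho$ at a general point of such a component shows that some $\rho(D_i)$ is nonzero.
\end{proof}

\section{Generic non-vanishing for unit roots}\label{s3}
\begin{theorem}\label{N}
Let $D$ be a good datum on an abelian variety $A$. If $\rho(D)\ne0$, then $u(M_D)>0$.
\end{theorem}

We will reduce the theorem to a statement on simple abelian varieties, which is proved with $p$-torsion coefficients. We use the perverse t-structure on constructible complexes of $\F_p$-sheaves, due to Gabber \cite{Gab}. Its objects have finite length, and it is dual to the category of Cartier crystals (\cite{BB}, \cite{Bau1}). On an abelian variety of dimension $g$, we call a perverse sheaf \emph{lisse} if all its composition factors are local systems placed in degree $-g$.

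\begin{lemma}\label{modp}
Let $B$ be a simple abelian variety and let $\mathcal S$ be a simple perverse $\F_p$-sheaf on $B$. For almost all $\psi$ we have $H^i(B,\mathcal S\otimes\bar L_\psi)=0$ for $i\ne0$, and $H^0(B,\mathcal S\otimes\bar L_\psi)\ne0$ unless $\mathcal S$ is lisse.
\end{lemma}
\begin{proof}
Let $g=\dim B$. By \cite{Bau1} there is a coherent Cartier module $\mathcal N$ such that $\mathcal S$ is the complex of Frobenius invariants of $\cM=R\mathcal Hom(\mathcal N,\cO_B[g])$. Let $\cE$ be the Fourier--Mukai transform of $\cM$. It is concentrated in degrees $\le 0$, and its derived fiber at $P\in\hat B$ is $R\Gamma(B,\cM\otimes P)$. With $\Psi$ as in Lemma \ref{orbit}, the $q$-Frobenius of $\cM$ gives a direct system
$$\cE\to\Psi^*\cE\to\Psi^{2*}\cE\to\cdots.$$
The dimension of $H^i(B,\mathcal S\otimes\bar L_\psi)$ is the eventual rank of these maps on the $i$-th cohomology of the derived fiber at $P_\psi$. As in the proof of Lemma \ref{const}, for almost all $\psi$ it equals the eventual generic rank of the maps on $\cH^i(\cE)$. The generic vanishing theorem of \cite[\S3.1]{HPa} states that $\varinjlim\cH^i(\Psi^{e*}\cE)=0$ for $i\ne0$. This gives the first assertion.

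Let $\cE_0$ be the image of $\cH^0(\cE)$ in the direct limit. If $\cE_0$ has positive rank, then $H^0(B,\mathcal S\otimes\bar L_\psi)\ne0$ for almost all $\psi$. Otherwise its support $W$ is a proper closed subset of $\hat B$, defined over $\F_q$. Since $\cE_0\to\Psi^*\cE_0$ is injective, we have $\Psi(W)\subseteq W$, and so $qW\subseteq W$. Thus the closed set $\bigcup_ip^iW$ is stable under multiplication by $p$.

If $g\ge2$, then $\hat B$ has no supersingular factor. By \cite{PR} (see \cite[\S2.3]{HPa}) the components of maximal dimension of this set are then translates of abelian subvarieties. Hence $W$ is finite. This is also clear for $g=1$.

So $\cE_0$ is the transform of $\mathcal V[g]$ for a homogeneous vector bundle $\mathcal V$ with a map $\Phi^*\mathcal V\to\mathcal V$. The map $\cE\to\cE_0$ induces an isomorphism of direct limits. By Fourier inversion, $\cM\to\mathcal V[g]$ is an isomorphism on cohomology sheaves up to Frobenius-nilpotent modules. Maps between homogeneous bundles have constant rank, so the fixed points of Frobenius on $\mathcal V$ form a local system. Thus $\mathcal S$ is lisse.
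\end{proof}

\begin{proposition}\label{simple}
Let $D$ be a datum on a simple abelian variety $B$ of dimension $g$. Assume that:
\begin{enumerate}
\item[(i)] for almost all $\psi$ there is no unit root on $H^*(B,M_D\otimes L_\psi)$;
\item[(ii)] for every \'etale isogeny $B'\to B$ and every $i\le-g$ there is no unit root on $H^i(B',M_D)$.
\end{enumerate}
Then $\rho_{M_D}(y)=0$ for every $y\in B$.
\end{proposition}
\begin{proof}
For $i\le0$, the groups $\mathrm{Hom}(\mathcal S,\mathcal S'[i])$ between perverse $\F_p$-sheaves are the same over $\Z$ as over $\F_p$. So the triangulated subcategory of $D(B,\Z)$ which they generate has a bounded t-structure. Its heart consists of the iterated extensions of simple perverse $\F_p$-sheaves. In this heart put
$$\cP^j_N=\pH^j\big(R\bar f_*(\cG/p^N)[d]\big),$$
where $\bar f:\bar T\to B$ is induced by $f$. The composition factors of all the $\cP^j_N$ belong to the finite set of those occurring for $N=1$. The sheaf $R^i\bar f_*(\cG/p)$ is supported where the fibers have dimension at least $i$, hence in dimension at most $d-i$. Therefore $\cP_N^j=0$ for $j>0$.

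\emph{Step 1: the number of non-lisse composition factors of $\cP^j_N$ is bounded by an integer $t$ independent of $N$.} Regard a character $\psi$ as a rank one sheaf over the ring generated over $\Z_p$ by its values. By (i) and (C1), the cohomology of $\cG\otimes_{\Z_p}\bar f^*\psi$ is finite for almost all $\psi$. (Tensoring over $\Z_p$ brings in the finitely many conjugates of $\sigma$ over $\Q_p$. This is harmless, since conjugation permutes the characters of $B(\F_{q^\nu})$.) Fix such a $\psi$ for which Lemma \ref{modp} holds for all the composition factors.

The total length of $H^*(\bar T,\cG/p^N\otimes\bar f^*\psi)$ is then bounded independently of $N$. Each $\cP^j_N\otimes\psi$ has cohomology only in degree $0$. So the perverse spectral sequence degenerates, and each non-lisse composition factor contributes at least $1$ to this length.

\emph{Step 2: $p^t\cP_N^j$ is lisse.} We divide by the largest lisse subobject. It is then enough to show that if $\cQ$ has no nonzero lisse subobject and at most $t$ non-lisse composition factors, then $p^t\cQ=0$.

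Let $\mathcal S\subseteq\cQ$ be simple, and let $\cQ'/\mathcal S$ be the largest lisse subobject of $\cQ/\mathcal S$. Then $p\cQ'$ is a quotient of $\cQ'/\mathcal S$, so it is lisse, and hence zero. The quotient $\cQ/\cQ'$ has no nonzero lisse subobject and at most $t-1$ non-lisse factors. We conclude by induction on $t$.

\emph{Step 3.} By Step 2, the $(p^t\cP_N^j)[-g]$ form an inverse system of local systems. Let $U^j$ be its limit tensored with $\Q$, a representation of $\pi_1(B)$. For $y\in B$ and an \'etale isogeny $B'\to B$ we have spectral sequences
\begin{align*}
\cH^i(\cP^j_N)_y&\Rightarrow H^{i+j+d}(\bar T_y,\cG/p^N),\\
H^i(B',\cP^j_N)&\Rightarrow H^{i+j+d}(\bar T\times_BB',\cG/p^N).
\end{align*}
All terms are finite, so we may pass to the limit over $N$. After tensoring with $\Q$ we may replace $\cP^j_N$ by $p^t\cP^j_N$. The first spectral sequence gives
\begin{equation}\label{stalk}
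U^j\cong H^{j-g+d}(\bar T_y,\cG)\otimes\Q\quad\text{for all }y\in B.
\end{equation}
In particular $U^j$ has finite dimension.

Suppose that some $U^j$ is nonzero, and take the least such $j$. Then $j\le0$, and the second spectral sequence gives
$$H^{j-g+d}(\bar T\times_BB',\cG)\otimes\Q=H^0(B',U^j).$$
Since $\cG$ is defined over $\F_q$, we have $\Phi^*U^j\cong U^j$. The group $\pi_1(B)$ is abelian, and $\Phi$ permutes its finitely many eigencharacters on $U^j\otimes\Qp$. So each of them is fixed by a power of $\Phi$, and therefore has finite order. Thus $H^0(B',U^j)\ne0$ for some $B'$. By (C1) this contradicts (ii).

Hence all $U^j$ vanish. By \eqref{stalk} the groups $H^*(\bar T_y,\cG)$ are finite, so $\cG/\varpi$ has Euler characteristic $0$ on $\bar T_y$. The proposition follows from (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{N}]
We use induction on $\dim A$, the case $A=0$ being clear. Choose a quotient $\pi:A\to B$ with $B$ simple, and a general point $y\in\pi(S_D)$. By Lemma \ref{fiber} and the inductive hypothesis, $u(M_D|_{\pi^{-1}(y)})\ne0$.

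For a character $\xi$ put $M'=R\pi_*(M_D\otimes L_\xi)$. This is the complex of a datum $D'$ on $B$. For almost all $\xi$ we have $\rho_{M'}(y)\ne0$, the datum $D'$ is good by Lemma \ref{persist}(b), and $u(M')=u(M_D)$ by \eqref{push}. Fix such a $\xi$.

Suppose that $u(M_D)=0$. Since $D'$ is good, condition (i) of Proposition \ref{simple} holds. A simple perverse sheaf on $B$ has no cohomology on $B'$ in degrees $\le-\dim B$ unless it is a shifted local system, in which case it is negligible. So (ii) holds as well. Hence $\rho_{M'}(y)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{N1}
Let $Z\subseteq A$ be a closed subvariety and let $V$ be an irreducible representation of $\Gal(Z)$ with finite image.
\begin{enumerate}
\item[(a)] We have $u(V)\ge0$, with equality if and only if $\IC(V)$ is negligible. In particular $u(V)>0$ if $Z$ is not fibered by tori.
\item[(b)] If $u(V)>0$, $\pi:A\to B$ is a quotient and $y$ is a general point of $Y=\pi(Z)$, then $u(\IC(V)|_{\pi^{-1}(y)}[-\dim Y])>0$.
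\end{enumerate}
\end{corollary}
\begin{proof}
If $\IC(V)$ is negligible, then almost all its twists have no cohomology. Otherwise the datum $D$ of Example \ref{finite} is good and $\rho(D)=\pm\dim V$. Apply Theorem \ref{N} and Lemma \ref{fiber}.
\end{proof}

\section{Sums of subvarieties of abelian varieties}\label{s4}
In this section $Z$ is a closed subvariety of dimension $n\ge1$ which generates $A$.

\begin{proposition}\label{ineq}
Let $V$ be an irreducible representation of $\Gal(Z)$ with finite image and $u(V)>0$. If $m=u(V)+1$, then $Z^{+m}=A$. In particular $\dim A\le mn$.
\end{proposition}
\begin{proof}
Let $K$ be the largest abelian subvariety which stabilizes $Z^{+m}$, and suppose that $B=A/K$ is nonzero. Let $\pi:A\to B$ be the projection and put $Y=\pi(Z)$. Then $\dim Y\ge1$, and $S=Y^{+m}$ is not fibered by tori. By Lemma \ref{kneser}(b), the sum map $Y^m\to S$ is generically finite.

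Let $D$ be a datum with $S_D=Z$ and $M_D\approx\IC(V)$. By Corollary \ref{N1}(b) the integer $c$ of Lemma \ref{const} is nonzero. So we can choose $\xi$ such that $M'=R\pi_*(M_D\otimes L_\xi)$ has the following properties:
\begin{enumerate}
\item[(1)] $M'\approx\cP'$, where $\cP'=R\pi_*(\IC(V)\otimes L_\xi)$ is perverse;
\item[(2)] $u(M')=m-1$;
\item[(3)] $\rho_{M'}=c\ne0$ on a dense open subset of $Y$.
\end{enumerate}
Here (1) and (2) come from Lemma \ref{exact} and \eqref{push}. For (3) it suffices that $\xi$ stays in one fiber $\Omega_y$, since the orbit of $P_\xi$ is finite.

Let $D''$ be the datum with $M_{D''}=\Lambda^mM'$, so that $S_{D''}=S$. We claim that it is good. By Lemma \ref{small} a non-divisible constituent has support $S$, so it is not negligible. It is also a constituent of $\cP'^{*m}$. Since $Y^m\to S$ is finite over a dense open set, it has degree $0$. This proves the claim.

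The group $\mathfrak S_m$ acts freely on a general fiber of $Y^m\to S$. So by (3), $\rho(D'')$ is $c^m$ times the number of orbits, and this is nonzero. Theorem \ref{N} gives $u(\Lambda^mM')>0$.

On the other hand, by (1) and (2), for almost all $\psi$ there are exactly $m-1$ unit roots on $H^*(B,M'\otimes L_\psi)$, all in degree $0$. By \eqref{wedge} there is no unit root on $H^*(B,\Lambda^mM'\otimes L_\psi)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{equal}
Assume that $u=u(Z)>0$ and $\dim A=mn$, where $m=u+1$. Then $n=1$ or $u=1$. Moreover there are abelian subvarieties $K_1,\dots,K_n$ of dimension $m$ with the following properties. The sum map $\prod K_i\to A$ is an isogeny, the image $Y_i$ of $Z$ in $B_i=A/\sum_{j\ne i}K_j$ is a curve, and $Z\to\prod Y_i$ is purely inseparable.
\end{proposition}
\begin{proof}
By Proposition \ref{ineq} the sum map $Z^m\to A$ is surjective, hence generically finite. For an abelian subvariety $K$, let $Y_K$ be the image of $Z$ in $A/K$. Since $Y_K^{+m}=A/K$, we have
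$$\delta(K):=m\dim Y_K-\dim A/K\ge0.$$
Call $K$ \emph{tight} if $\delta(K)=0$. Both $0$ and $A$ are tight. If $K$ is tight, then $Y_K$ is not fibered by tori, since otherwise a larger $K$ would have $\delta<0$. Comparing transcendence degrees of function fields gives
$$\delta(K+K')+\delta((K\cap K')^0)\le\delta(K)+\delta(K').$$
So sums of tight subvarieties are tight, and so are the identity components of their intersections.

Let $V$ be the permutation representation of $\Gal(A)$ on the generic fiber of $Z^m\to A$. Let $V^\epsilon$ be the part on which $\mathfrak S_m$ acts by $\epsilon=\mathrm{sgn}^{n+1}$. By Example \ref{finite} we have $\IC_Z^{*m}\approx\IC(V)$ and $\Lambda^m\IC_Z\approx\IC(V^\epsilon)$. Hence
\begin{equation}\label{uV}
u(V)=u^m>0,\qquad u(V^\epsilon)=0,
\end{equation}
the second equality following from \eqref{wedge}.

\emph{Step 1: every irreducible constituent $V_0$ of $V^\epsilon$ is a twist of a pullback from $A/K$, for some tight $K\ne0$.} By \eqref{uV} and Corollary \ref{N1}, $\IC(V_0)$ is negligible. Applying Theorem \ref{known}(b) repeatedly, we write $V_0=\psi\otimes\pi^*V'$. Here $\pi:A\to B=A/K$ is a quotient with $K\ne0$, and $\IC(V')$ is not negligible on $B$.

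Let $Z'\to Z$ be a finite cover on which $\psi$ becomes trivial. Let $Y'$ be the normalization of $Y_K$ in the algebraic closure of $k(Y_K)$ in $k(Z')$. The representation $V_0$ has a nonzero vector fixed by $\Gal(Z^m)$. So $V'$ has a nonzero vector fixed by the image of $\Gal(Z'^m)$ in $\Gal(B)$. The generic fiber of $Z'\to Y'$ is geometrically irreducible, so this image is that of $\Gal(Y'^m)$. Thus $V'$ occurs in the permutation representation on the components of the geometric generic fiber of $Y'^m\to B$. By Lemma \ref{kneser}(b), $K$ is tight.

\emph{Step 2: the sum $K$ of all minimal nonzero tight subvarieties is $A$.} Suppose not. Let $\pi:A\to A/K$ be the projection and let $b\in A/K$ be general. By Step 1, each constituent of $\IC(V^\epsilon)$ is a twist of a pullback from $A/K'$ for some nonzero $K'\subseteq K$. Hence
$$u(\Lambda^m\IC_Z|_{\pi^{-1}(b)})=0.$$
Since $K$ is tight and $\dim Y_K\ge1$, the fiber of $Y_K^m\to A/K$ over $b$ is a nonempty finite set on which $\mathfrak S_m$ acts freely. Therefore
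$$\Lambda^m\IC_Z|_{\pi^{-1}(b)}=\bigoplus\IC_Z|_{\pi^{-1}(y_1)}*\cdots*\IC_Z|_{\pi^{-1}(y_m)},$$
where $(y_1,\dots,y_m)$ runs over representatives of the orbits. The $y_i$ are general points of $Y_K$. By Corollary \ref{N1}(b), the values of $u$ on the summands are nonzero and have the same sign. This is a contradiction.

\emph{Step 3: decomposition into factors.} By Step 2 we can choose minimal nonzero tight subvarieties $K_1,\dots,K_s$ such that $\prod K_i\to A$ is an isogeny. Define $B_i$ and $Y_i$ as in the statement. Then $\dim B_i=m\dim Y_i$, and $Y_i$ is not fibered by tori. By Corollary \ref{N1} and Proposition \ref{ineq} we get $u(Y_i)\ge u$.

The isogeny $A\to\prod B_i$ maps $Z$ onto $\prod Y_i$, since both have dimension $n$. Let $W$ be the permutation representation of this cover. Then $u(W)=u$. The trivial constituent of $W$ contributes $\prod u(Y_i)\ge u^s$, and any other constituent would contribute a positive amount by Corollary \ref{N1}. So $W$ is trivial of dimension $1$, which means that $Z\to\prod Y_i$ is purely inseparable. Also $u(Y_i)=u$ for all $i$, and $s=1$ or $u=1$.

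\emph{Step 4: each $Y_i$ is a curve.} The pair $Y_i\subseteq B_i$ satisfies the hypotheses of the proposition. By minimality of $K_i$, its only tight subvarieties are $0$ and $B_i$. So we may assume that the only tight subvarieties of $A$ are $0$ and $A$, and we must show that $n=1$. By Step 1, $V^\epsilon$ is now a sum of characters of $\pi_1(A)$.

Suppose that $n\ge2$. Let $\tau\in\Gal(A)$ be an inertia element along a prime divisor $\Delta$ of $A$, and let $x$ be a point of the geometric generic fiber of $Z^m\to A$. The vector $\sum_{h\in\mathfrak S_m}\epsilon(h)[hx]$ of $V^\epsilon$ is fixed by $\tau$. So $\tau x=hx$ for some $h\in\mathfrak S_m$. The points $x$ and $\tau x$ have the same specialization $\bar x$ over the generic point of $\Delta$, so $h\bar x=\bar x$. The locus in $Z^m$ where two coordinates agree has dimension $mn-n\le\dim A-2$, so it does not dominate $\Delta$. Hence $h=1$.

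Thus $V$ is unramified in codimension $1$. By purity of the branch locus it is a representation of $\pi_1(A)$, so $\IC(V)$ is negligible. This contradicts \eqref{uV}.
\end{proof}

\section{On the classification of varieties with large Albanese variety}\label{s5}
From now on $k$ is any algebraically closed field of characteristic $p>0$. Let $X$ be a smooth projective variety of dimension $n\ge1$ and of maximal Albanese dimension, let $a:X\to A$ be its Albanese morphism, and put $Z=a(X)$.

We spread out $a$ over a finitely generated $\overline{\F}_p$-subalgebra $R$ of $k$. After localizing $R$, the following holds at every closed point $s$ of $\mathrm{Spec}\,R$. The variety $X_s$ is smooth and projective, $a_s$ is generically finite onto $Z_s$, and $Z_s$ generates $A_s$. If $Z$ is not fibered by tori, then neither is $Z_s$. The ranks $r_i$ computed for $a_s:X_s\to A_s$ are equal to $r_i(X)$. For the last assertion it is enough, as in the proof of Lemma \ref{const}, to preserve the generic ranks of $F^{e*}$ and $F^{2e*}$ for one large $e$.

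Let $V_s$ be the permutation representation of $\Gal(Z_s)$ on the generic fiber of $X_s\to Z_s$. Then $Ra_{s*}\Ql[n]\approx\IC(V_s)$ by Example \ref{finite}. The proof of Lemma \ref{const}, with $\cM=\cO_{X_s}$, shows that
\begin{equation}\label{chiu}
\chs(X)=u(V_s).
\end{equation}

\begin{theorem}\label{main1}
We have $0\le\chs(X)\le r_n(X)\le h^0(X,\omega_X\otimes P)$ for every $P\in\Pic^0(X)$. If $Z$ is not fibered by tori, then $\chs(X)\ge1$.
\end{theorem}
\begin{proof}
The lower bounds follow from \eqref{chiu} and Corollary \ref{N1}. For almost all $\xi$, the number $u(V_s)$ is the number of unit roots on $H^n(X_s,a_s^*L_\xi)$. By (C1) it is at most $\dim H^n(X_s,a_s^*\bar L_\xi)=r_n(X)$. The last inequality follows from Serre duality and semicontinuity.
\end{proof}

\begin{theorem}\label{main2}
If $\chs(X)\ge1$, then $\dim A\le n(\chs(X)+1)$. Equality holds if and only if $X$ is a curve or there is a purely inseparable morphism from $X$ onto a product of smooth curves of genus $2$. Every $X$ admitting such a morphism has $\chs(X)=1$.
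\end{theorem}
\begin{proof}
Put $m=\chs(X)+1$. By \eqref{chiu} and Corollary \ref{N1}, some irreducible constituent $V$ of $V_s$ satisfies $1\le u(V)\le m-1$. The inequality follows from Proposition \ref{ineq}.

Assume that equality holds. Then $u(V)=m-1$, and $Z_s^{+m}=A_s$ has dimension $mn$. So $Z_s$ is not fibered by tori, and every constituent of $V_s$ has $u>0$. It follows that $V_s=V$ is the trivial representation. Thus $X_s\to Z_s$ is purely inseparable, and Proposition \ref{equal} applies to $Z_s$. In particular $n=1$ or $m=2$. We assume $m=2$.

We claim that the degrees of the subvarieties $K_i\subseteq A_s$ given by Proposition \ref{equal} are bounded independently of $s$. Fix a projective embedding of $A$ over $R$. The variety $Z_s$ is a component of the preimage of $\prod Y_i$. So $Z_s=\Gamma_1+\dots+\Gamma_n$, where $\Gamma_i$ is a translate of a curve generating $K_i$. Put $Z'=\Gamma_2+\dots+\Gamma_n$ and
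$$W=\bigcap_{z\in Z'}(Z_s-z)\supseteq\Gamma_1.$$
The images of $Z'$ and $Z_s$ in $A_s/K_1$ are translates of each other and are not fibered by tori. Hence $W$ has finite image in $A_s/K_1$. The fibers of $Z_s\to A_s/K_1$ have dimension at most $1$, so $\Gamma_1$ is a component of $W$. The translates of $Z_s$ are cut out set-theoretically by hypersurfaces of bounded degree. By B\'ezout's theorem $\Gamma_1$ has bounded degree, and then so does $K_1=\Gamma_1-\Gamma_1$. The same holds for the other $K_i$, and the claim follows.

The tuples of abelian subvarieties of bounded degree in the fibers of $A$ are parametrized by an $R$-scheme of finite type. The properties listed in Proposition \ref{equal}, together with the condition that $X_s\to\prod Y_i$ is purely inseparable, define a constructible subset of it. The image of this subset contains every closed point of $\mathrm{Spec}\,R$, hence also the generic point. So subvarieties with these properties exist over $k$.

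Let $C_i$ be the normalization of $Y_i$. We obtain a purely inseparable morphism $X\to\prod C_i$. We have $g(C_i)\ge\dim B_i=2$. Since $A$ surjects onto the product of the Jacobians of the $C_i$, we also have $\sum g(C_i)\le2n$. So $g(C_i)=2$ for all $i$.

Conversely, let $X$ be a curve of genus $g$ with $\chs(X)\geq 1$. Then $\chs(X)\le g-1$ by Theorem \ref{main1}, so equality holds.

Finally let $h:X\to Y=\prod C_i$ be purely inseparable, with $g(C_i)=2$. For $e\gg0$ we have $k(X)^{p^e}\subseteq k(Y)\subseteq k(X)$. Hence $A\to\mathrm{Alb}(Y)$ is an isogeny, $\dim A=2n$, and $Z$ is not fibered by tori. For $Q\in\Pic^0(Y)$, the Serre dual of $F^{e*}$ on $H^n(X,h^*Q^{-1})$ is the trace map
$$H^0(X,\omega_X\otimes h^*Q^{p^e})\to H^0(X,\omega_X\otimes h^*Q).$$
At the generic point it factors through the trace of $h$, which maps the left side into $H^0(Y,\omega_Y\otimes Q^{p^e})$. This space has dimension $1$ for general $Q$. So $r_n(X)\le1$, and $\chs(X)=1$ by Theorem \ref{main1}.
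\end{proof}

\begin{corollary}\label{main3}
Assume that $Z$ is not fibered by tori and that $h^0(X,\omega_X\otimes P)\le1$ for some $P\in\Pic^0(X)$. Then $\dim A\le2n$. If $\dim A=2n$, then $X$ has a purely inseparable morphism onto a product of smooth curves of genus $2$.
\end{corollary}
\begin{proof}
By Theorem \ref{main1} we have $\chs(X)=1$. Apply Theorem \ref{main2}.
\end{proof}

We finish with the application to surfaces.

\begin{theorem}\label{surf}
Assume that $p\ge5$ and that $X$ is a minimal surface of general type which lifts to $W_2(k)$. If $\chi(\cO_X)=1$ and $\dim A\ge4$, then $X$ is a product of two smooth curves of genus $2$.
\end{theorem}
\begin{proof}
As in \cite{Wang}, we use Langer's inequality $K_X^2\le9\chi(\cO_X)$ \cite[Theorem 13]{Lan} and Tate's theorem on genus change \cite{Tate}.

Let $X\to C$ be a fibration onto a curve of genus $b\ge2$, with fibers of arithmetic genus $g$. Let $X'$ be its base change by the Frobenius $C'\to C$. This is an integral Gorenstein surface, whose dualizing sheaf is the tensor product of the pullbacks of $\omega_{X/C}$ and $\omega_{C'}$. A resolution of $X'$ has maximal Albanese dimension, so it is not ruled. Hence $\omega_{X'}$ has non-negative degree against the pullback of $K_X$, that is,
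$$p\,\big(K_X^2-4(b-1)(g-1)\big)+4(b-1)(g-1)\ge0.$$
Since $K_X^2\le9$ and $p\ge5$, we get $(b-1)(g-1)\le2$. If the general fiber is singular, of geometric genus $\tilde g$, then Tate's theorem gives $g\ge\tilde g+(p-1)/2\ge\tilde g+2$.

Suppose that $Z$ is fibered by tori. Then $X$ has a fibration with $b\ge3$ and $\tilde g\ge1$. So $g=2$ and the general fiber is smooth. Arakelov's inequality \cite{Szp} gives $K_X^2\ge8(b-1)(g-1)\ge16$, which is impossible. Thus $Z$ is not fibered by tori.

By \cite[Theorem 3.1]{Wang} we have $h^0(X,\omega_X\otimes P)=1$ for general $P$. Corollary \ref{main3} gives a purely inseparable morphism $X\to C_1\times C_2$. Passing to the Stein factorization, we may assume that $X\to C_1$ is a fibration. It has $b=\tilde g=2$ and $g\le3$, so its generic fiber is smooth of genus $2$.

This fiber is purely inseparable over the constant curve $C_2$. So it becomes constant over a purely inseparable extension of $k(C_1)$. Schemes of isomorphisms between curves of genus $2$ are unramified, so it is already constant over $k(C_1)$. Hence $X$ is birational to a product of two curves of genus $2$, and it is isomorphic to this product by minimality.
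\end{proof}

\end{document}
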